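\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\OO}{{\cal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newenvironment{St}[1]{\par\medskip\noindent{\sc #1}\ \sl}{\par\medskip}
\newcommand{\PR}{\par{\sc Proof. }}
\title{Exceptional Collections Generating the Same Subcategory on Del Pezzo Surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that two exceptional collections of any length on a del Pezzo surface are related by mutations and shifts if and only if they span the same subgroup of the Grothendieck group. Thus the Bondal--Polishchuk conjecture holds for all subcategories of these surfaces. The first part treats rigid bundles that are semistable with respect to an arbitrary nef class. The second attaches to each helix a cone of polarizations for which its members are stable. The third proves transitivity by moving the polarization.
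\end{abstract}

\section*{Introduction.}

A mutation does not change the subcategory generated by an exceptional collection. The fourth of the five problems of helix theory listed by Kuleshov in \cite[3.1]{Ku} asks for the number of braid group orbits on the collections that generate a given subcategory of $D^b(X)$. Bondal and Polishchuk \cite{BP} conjectured that, up to shifts, there is always one orbit.

This is true for quivers \cite{CB} and weighted projective lines \cite{Me}. It is true for the whole derived category of a del Pezzo surface \cite{KO}, of the Hirzebruch surface of degree two \cite{IOU}, and of a Fano threefold with a full collection of four bundles \cite{NV}. Full collections on further surfaces are treated in \cite{Ku} and \cite{Kr}. In general the conjecture is false \cite{CHS}, even for the derived category of a weak Fano threefold \cite{No}.

Transitivity for $D^b(X)$ does not formally pass to subcategories. One can complete two collections and join the completions by mutations, but the intermediate collections need not respect the subcategory.

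Here we solve Kuleshov's problem for all del Pezzo surfaces: {\it every subcategory generated by an exceptional collection carries exactly one orbit} (Theorem 3.1.1). Consequently the subgroup spanned in $K_0$ is a complete invariant of mutation equivalence, and the constructive description of exceptional sheaves becomes a bijective one (Corollary 3.1.2). The theorem covers, for instance, the non-hereditary category $\OO^\perp$ of a cubic surface. We do not treat surfaces with $(-2)$-curves or with $K^2\le0$.

In \cite{KO} and \cite{Ku} slopes are taken with respect to $-K$. We let the polarization vary instead. In the essential case, the orthogonal of the subcategory is generated by bundles that are stable of equal slope for a convex cone of polarizations. We move towards a fixed boundary point of this cone and carry along one stable bundle of the subcategory. Each change of this bundle preserves the orbit, and all bundles that reach the boundary point belong to one orbit. The inequality of Lemma 1.2.4 makes the number of changes finite.

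Several tools are borrowed. Lemmas 1.2.2 and 1.3.2 and the sorting in Section 2.1 adapt arguments of Mukai, Orlov and Kuleshov, found in \cite{KO} and \cite{Ku}. Variation of the polarization for exceptional bundles on Hirzebruch surfaces is studied in \cite{CH}. The divisors $A_i$ of Section 2.1 come from \cite{HP} and \cite{Pe}, and Theorem 2.1.1 is a counterpart of the stability of Hacking's bundles \cite{Ha}. Quiver subcategories like those of Proposition 2.2.3 arise from degenerations in \cite{TU}.

\section*{Notations.}

Throughout, $X$ is a del Pezzo surface over $\mathbb C$, $K$ is its canonical class, and $\D=D^b(X)$. We put $N={\rm Pic}(X)\otimes\mathbb R$, $\rho=\dim N$ and $n=\rho+2$. The letter $e$ denotes a $(-1)$-curve. The {\it degrees} of a bundle on $e$ are the degrees of the line bundles into which its restriction splits.

Nef and ample classes $H\in N$ are real and nonzero. We write $r(E)$ for the rank and put
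$$\nu(E)=c_1(E)/r(E),\qquad \mu_H(E)=H\cdot\nu(E),\qquad w_H=-K\cdot H>0.$$
The words $H$-stable and $H$-semistable refer to the slope $\mu_H$. A sheaf $T$ is {\it rigid} if $\Ext^1(T,T)=0$.

Exceptional objects are taken up to shift. Angle brackets denote the thick subcategory generated. The orthogonals are $\B^\perp=\{E:\Ext^\bullet(\B,E)=0\}$ and ${}^\perp\B=\{E:\Ext^\bullet(E,\B)=0\}$. A subcategory is {\it exceptional} if it is generated by an exceptional collection. Such a collection is a {\it basis} of the subcategory, and its length is the {\it rank} of the subcategory.

\section{Rigid Bundles and Nef Classes.}

\subsection{Preliminary Information.}

\begin{St}{1.1.1 Theorem.} {\rm(Gorodentsev \cite{Go}, Kuleshov--Orlov \cite{KO}.)}
\begin{enumerate}
\item An exceptional object of $\D$ is a $(-K)$-stable bundle or a sheaf $\OO_e(a)$.
\item For an exceptional pair of sheaves $(E,F)$ we have $\Ext^2(E,F)=0$, and at most one of $\Hom(E,F)$, $\Ext^1(E,F)$ is nonzero.
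\item Every exceptional collection is part of a full one. Any two full collections are related by mutations.
\item A rigid bundle is a direct sum of exceptional bundles.
\end{enumerate}
\end{St}

\begin{St}{1.1.2 Corollary.} If $\B\subset\C$ are exceptional subcategories, then $\B^\perp\cap\C$ and ${}^\perp\B\cap\C$ are exceptional. In particular, an exceptional collection in $\C$ extends to a basis of $\C$.
\end{St}

\PR When a collection is completed, mutations move the new members to any position without changing the old ones. This settles the case $\C=\D$. In general, complete the union of bases of $\C^\perp$ and $\B$ and move the new members between the two. They generate $\B^\perp\cap\C$. Mutating them through $\B$ gives a basis of ${}^\perp\B\cap\C$.

\begin{St}{1.1.3 Theorem.} {\rm(Crawley-Boevey \cite{CB}, Meltzer \cite{Me}.)} Mutations act transitively on the bases of any exceptional subcategory of the derived category of an acyclic quiver. They also act transitively on the full exceptional collections of a weighted projective line.
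\end{St}

{\sc Definition.} An {\it ext-collection} is an exceptional collection of sheaves $(S_1,\dots,S_k)$ with $\Hom(S_i,S_j)=0$ for $i\ne j$.

\medskip
Between distinct members of an ext-collection only $\Ext^1$ can be nonzero. So it generates the derived category of an acyclic quiver, with the $S_i$ as simple modules. Every exceptional object of this category is an iterated extension of the $S_i$.

\begin{St}{1.1.4 Lemma.} {\rm(Mukai; see \cite[2.1.4]{Ku}.)} A rigid torsion free sheaf is locally free. If $T$ is rigid and $U\subset T$ satisfies $\Hom(U,T/U)=\Ext^2(T/U,U)=0$, then $U$ and $T/U$ are rigid.
\end{St}

Let $(E,F)$ be an exceptional pair of bundles and put $A=\nu(F)-\nu(E)$. The Riemann--Roch formula \cite[2.1.2]{Ku} gives
\begin{equation}
A^2+K\cdot A=-\frac1{r(E)^2}-\frac1{r(F)^2},\qquad \chi(E,F)=-r(E)r(F)\,K\cdot A. \tag{1}
\end{equation}

The nef cone of $X$ is rational polyhedral. A nef class that is not ample is either orthogonal to some $e$, or is a multiple of the fibre of a ruling on a surface with $\rho=2$.

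\subsection{Stable Factors.}

Let $H$ be nef and let $E,F$ be $H$-semistable torsion free sheaves. Semistability and Serre duality give
\begin{equation}
\begin{array}{ll}
\Hom(E,F)=0&\mbox{if }\mu_H(F)<\mu_H(E),\\
\Ext^2(E,F)=0&\mbox{if }\mu_H(F)>\mu_H(E)-w_H.
\end{array}\tag{2}
\end{equation}
Let $f$ be the fibre of a conic bundle. Then an $f$-semistable bundle has integral slope $\mu_f$. Indeed, the summands of highest degree on the generic fibre extend to a subsheaf, so all summands have the same degree.

\begin{St}{1.2.1 Lemma.} For a bundle $E$ there is a finite set of saturated subsheaves that suffices to test $H$-stability and $H$-semistability for all nef $H$.
\end{St}

\PR Let $H_1,\dots,H_p$ be integral generators of the nef cone. For saturated $U\subset E$ of given rank, the vectors $(H_i\cdot c_1(U))_i\in\mathbb Z^p$ are bounded above. By Dickson's lemma, finitely many of them dominate all the others.

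\medskip
Let $H$ be ample. An $H$-semistable sheaf has a filtration with torsion free stable quotients of the same slope. The double duals of these quotients, with multiplicities, do not depend on the filtration. We call them the {\it factors} of the sheaf.

\begin{St}{1.2.2 Lemma.} Let $H$ be ample and let $T$ be a rigid $H$-semistable bundle. Then the distinct factors of $T$, suitably ordered, form an ext-collection, and $T$ is an iterated extension of them.
\end{St}

\PR All subsheaves and quotients below have slope $\mu_H(T)$, so $\Ext^2$ between them vanishes by (2). Hence, for a saturated subsheaf $U$ and any torsion free quotient $Q$ of $T$, the space $\Ext^1(U,Q)$ is a quotient of $\Ext^1(T,T)=0$.

Choose a stable saturated subsheaf $S\subset T$; it is locally free. Let $U\supset S$ be a maximal saturated subsheaf all of whose factors are $S$. By maximality $\Hom(U,T/U)=0$, so $U$ is rigid by 1.1.4. It has a quotient $S'\subset S$ with $S/S'$ of finite length. The first paragraph, applied to $U$, gives $\Ext^1(S,S')=0$. This space surjects onto $\Ext^1(S,S)$, so $S$ is exceptional.

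Since $S$ is stable and locally free, the map $\Hom(S,T)\otimes S\to T$ is injective with torsion free cokernel $T'$. Rigidity of $S$ gives $\Hom(S,T')=0$. Thus $T'$ is a rigid bundle and $\Ext^\bullet(S,T')=0$. By induction on the rank, $T'$ is an iterated extension of an ext-collection $(S_1,\dots,S_k)$ of its factors.

If $S$ is one of the $S_i$, we are done. Otherwise there are no nonzero maps between $S$ and the $S_i$, and $\chi(S,S_i)=-\dim\Ext^1(S,S_i)$. A positive combination of these numbers equals $\chi(S,T')=0$. So $(S_1,\dots,S_k,S)$ is an ext-collection.

\begin{St}{1.2.3 Remark.} Let $H$ be ample and let $(S_1,\dots,S_k)$ be an ext-collection of $H$-semistable bundles whose factors all lie in $\langle S_1,\dots,S_k\rangle$. Then the $S_i$ are $H$-stable.
\end{St}

Indeed, the factors are exceptional, so their classes are nonzero nonnegative integral combinations of the $[S_j]$. A sum of two or more such classes cannot equal $[S_i]$.

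\begin{St}{1.2.4 Lemma.} Let $(Q,U)$ be an exceptional pair of bundles with $\Ext^1(Q,U)\ne0$ and with equal slopes for some ample $H$. Then for every nef $H'$
$$\mu_{H'}(U)-\mu_{H'}(Q)\le w_{H'}.$$
\end{St}

\PR Put $A=\nu(U)-\nu(Q)$, and let $u\ge v$ be the numbers $1/r(Q)$ and $1/r(U)$. Since $\chi(Q,U)\le-1$, formula (1) gives $K\cdot A\ge uv$. Therefore
$$(K+A)^2=K^2+K\cdot A-u^2-v^2\ge(1-u^2)+v(u-v)\ge0.$$
Also $H\cdot(-K-A)=w_H>0$. So $-K-A$ lies in the closed positive cone, and $H'\cdot(-K-A)\ge0$ by the Hodge index theorem.

\subsection{Level Subcategories.}

{\sc Definition.} Let $H$ be nef. A subcategory is {\it $H$-level} if it equals $\langle T\rangle$ for a rigid $H$-semistable bundle $T$.

\medskip
Here $\Ext^2(T,T)=0$ by (2). By 1.1.1 the distinct summands of $T$, ordered by $\mu_{-K}$, form an exceptional collection. So a level subcategory is exceptional. In the next three lemmas $H$ is nef, $T$ is a rigid $H$-semistable bundle, and $\mu=\mu_H(T)$.

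\begin{St}{1.3.1 Lemma.} Let $S$ be an exceptional $H$-semistable bundle of slope $\mu$ with $\Ext^\bullet(T,S)=0$ or $\Ext^\bullet(S,T)=0$. Then there is an extension $U$ of $S$ and copies of $T$ such that $T\oplus U$ is rigid and generates $\langle S,T\rangle$. Hence an exceptional collection of $H$-semistable bundles of equal slope generates an $H$-level subcategory, whose rigid generator is an iterated extension of these bundles.
\end{St}

\PR In the first case take the universal extension
$$0\to\Ext^1(S,T)^*\otimes T\to U\to S\to0.$$
Then $\Ext^1(T\oplus U,\cdot)$ vanishes on $T$ and on $S$, and so on $U$. The second case is dual.

\begin{St}{1.3.2 Lemma.} Suppose $H\cdot e=0$. Then $T|_e=\OO_e(a-1)^{\alpha}\oplus\OO_e(a)^{\beta}$ for some $a$ and some $\alpha,\beta\ge0$. For any such presentation, the kernel $G$ in
$$0\to G\to T\to\OO_e(a-1)^\alpha\to0$$
is a rigid $H$-semistable bundle of slope $\mu$, and all its degrees on $e$ equal $a$. The subcategory $\langle\OO_e(a-1),T\rangle$ is exceptional.
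\end{St}

\PR By (2) we have $\Ext^2(T,T(-e))=0$. So $T|_e$ is rigid and has the stated form. The kernel $G$ is locally free, and it is semistable as a subsheaf of $T$ of the same slope.

Put $P=\OO_e(a-1)$. Then $\Ext^\bullet(T,P)=\mathbb C^\alpha$ lies in degree $0$, and $T\to P^\alpha$ is the canonical map. Hence $\Ext^\bullet(G,P)=0$, which means that all degrees of $G$ on $e$ equal $a$. By Serre duality $\Ext^2(P,T)=\Hom(T,\OO_e(a-2))^*=0$. Thus $\Ext^1(G,G)=\Ext^1(G,T)=0$. Finally, $P$ followed by a basis of $\langle G\rangle$ is a basis of $\langle P,T\rangle$.

\begin{St}{1.3.3 Lemma.} Let $S$ be a rigid $H$-semistable bundle with $\Ext^\bullet(T,S)=0$ and $\mu-w_H<\mu_H(S)<\mu$.

a) If $H$ is ample, then $\Ext^\bullet(U,Q)=0$ for all factors $U$ of $T$ and $Q$ of $S$.

b) If $H\cdot e=0$, then every degree $s$ of $S$ and every degree $t$ of $T$ on $e$ satisfy $t-1\le s\le t$. If $T$ has both degrees $a-1$ and $a$, then $\Ext^\bullet(\OO_e(a-1),S)=0$.
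\end{St}

\PR a) By (2), $\chi(U,Q)=-\dim\Ext^1(U,Q)$, the other two groups being zero. By 1.2.2 a positive combination of these numbers is $\chi(T,S)=0$.

b) By (2), $\Hom(T,S(e))=\Ext^2(T,S(-e))=0$. The restriction sequences give $\Hom(T|_e,S|_e(-1))=0$ and $\Ext^1_e(T|_e,S|_e)=0$. These are the two inequalities. In the last case they force all degrees of $S$ to be $a-1$, and Serre duality gives the vanishing.

\section{The Cone of a Helix.}

\subsection{Stability of the Members of a Helix.}

Let $(E_1,\dots,E_n)$ be a full exceptional collection of bundles. Extend it to a helix by $E_{i+n}=E_i(-K)$. Any $n$ consecutive members form a full exceptional collection, called a foundation. Put
$$A_i=\nu(E_{i+1})-\nu(E_i),\qquad i\in\mathbb Z/n.$$
The sum of the $A_i$ is $-K$. For $i<j<l<i+n$, formula (1) applied to the three pairs gives $(\nu(E_j)-\nu(E_i))\cdot(\nu(E_l)-\nu(E_j))=1/r(E_j)^2$. Hence
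\begin{equation}
A_{i-1}\cdot A_i>0,\qquad A_i\cdot A_j=0\quad\mbox{for }j\ne i,\ i\pm1. \tag{3}
\end{equation}
Let $\Omega=\{H\in N: H\cdot A_i>0\mbox{ for all }i\}$, and let $\overline\Omega$ be defined by the weak inequalities.

\begin{St}{2.1.1 Theorem.} The cone $\Omega$ is nonempty. Every $H\in\Omega$ is ample, and all $E_i$ are $H$-stable. Consequently every nonzero $H\in\overline\Omega$ is nef, and all $E_i$ are $H$-semistable.
\end{St}

We need a lemma. Suppose $H\in\overline\Omega$ is nef and all $E_i$ are $H$-semistable. Each maximal run of members of equal slope generates an $H$-level subcategory, which we call a {\it block}.

\begin{St}{2.1.2 Lemma.} a) If $H$ is ample, the factors of each $E_i$ lie in its block.

b) Let $H\cdot e=0$. If the rigid generator of a block has two different degrees on $e$, then this block contains a sheaf $\OO_e(a)$. This happens for at least one block.

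c) If a period has at least three blocks and none of them contains a sheaf $\OO_e(a)$, then $H$ is ample.
\end{St}

\PR Take the foundation that ends with a given block of slope $\mu$. Its other members have slopes in $(\mu-w_H,\mu)$, and the block is their left orthogonal. So 1.3.3 gives a) and the first claim of b).

Suppose each generator has a single degree on $e$. Having the single degree $a$ means lying in ${}^\perp\OO_e(a-1)$, so each $E_i$ has a single degree $a_i$, constant on blocks. By 1.3.3 the $a_i$ do not decrease, and $a_{i+n}=a_i+1$. Thus some foundation has constant degree $a$ and lies in ${}^\perp\OO_e(a-1)$. This contradicts fullness and proves b).

In c), the class $H$ is orthogonal to no $e$, by b). If it is not ample, it is a multiple of a fibre $f$. The slopes $\mu_f(E_i)$ are integers and grow by $2$ in a period, so there are at most two blocks.

\medskip
{\sc Proof of Theorem 2.1.1.}

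{\sl Step 1. It suffices to find one ample $H\in\Omega$ for which all $E_i$ are stable.} By 1.2.1 such classes form an open subset of the convex set $\Omega$. At a limit point in $\Omega$ each block is generated by one bundle. By 2.1.2 and 1.2.3 the limit is ample and the $E_i$ are stable. So the subset is also closed.

{\sl Step 2. The theorem holds if $K\cdot A_i\le0$ for all $i$.} Suppose $\Omega$ is empty. By convex duality there is a nontrivial relation $\sum c_iA_i=0$ with $c_i\ge0$. Multiplication by $K$ shows that some $c_j$ is zero, and we may choose $j$ with $c_{j-1}+c_{j+1}>0$. Multiplication by $A_j$ now contradicts (3). So $\Omega$ is nonempty and contains classes arbitrarily close to $-K$. Step 1 applies to them by 1.1.1.

{\sl Step 3.} Suppose $K\cdot A_j>0$, and write $(E,F)=(E_j,E_{j+1})$. By (1), $A_j^2<0$ and $(E,F)$ is an ext-collection with $\Ext^1(E,F)\ne0$. Its left mutation is $(L,E)$, where
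$$0\to F\to L\to\Ext^1(E,F)\otimes E\to0.$$
{\sl If the theorem holds for the mutated helix, it holds for the original one.}

Mark the data of the mutated helix by primes. Then $A'_j$ is a negative multiple of $A_j$, and each $A'_i-A_i$ is a multiple of $A_j$. Take $H'\in\Omega'$ and choose $c>0$ so that $H=H'+cA'_j$ is orthogonal to $A_j$. By (3), $H\cdot A_i=H\cdot A'_i>0$ for $i\ne j$.

Since $H\in\overline{\Omega'}$, it is nef and the members of the mutated helix are semistable. So is $F$, a subsheaf of $L$ of the same slope. The blocks of the original helix are $\langle E,F\rangle$ and single bundles. They contain no exceptional torsion sheaves. There are $n-1\ge3$ of them, since $A_j^2<0$ forces $\rho\ge2$. By 2.1.2 and 1.2.3, $H$ is ample and all $E_i$ are $H$-stable. Step 1 applies to $H-\varepsilon A_j$ for small $\varepsilon>0$.

{\sl Step 4. Finitely many mutations as in Step 3 lead to the case of Step 2.} Write $\mu=\mu_{-K}$. The mutation applies when $\mu(E)>\mu(F)$, and then $\mu(F)<\mu(L)<\mu(E)$. Move $E_2$ to the left as long as this is possible, then $E_3$, and so on. This sorts a foundation by slope without enlarging the range of slopes.

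Let the sorted foundation have width $\Delta=\mu(E_n)-\mu(E_1)$. If $\Delta\le K^2$, we are done. Otherwise let $s$ be the last index with $\mu(E_s)\le\mu(E_1)+K^2$. The foundation $(E_{s+1},\dots,E_{s+n})$ has width at most $\max(\Delta-K^2,K^2)$. We sort it and repeat. This completes the proof.

\subsection{Three Types of Subcategories.}

In this section $\D=\langle\A,\B\rangle$ is a semiorthogonal decomposition into exceptional subcategories of ranks $m$ and $k$. We assume that each of them contains an object of nonzero rank.

\begin{St}{2.2.1 Lemma.} Every basis of $\A$ or $\B$ can be mutated into a basis of bundles.
\end{St}

\PR Suppose a bundle $E$ is adjacent to a sheaf $\OO_e(a)$. The Euler characteristic of this pair is $\pm r(E)$. Mutating the torsion sheaf through $E$ turns it into a bundle of rank $r(E)^2$.

\medskip
Let $N(\A)\subset N$ be spanned by the first Chern classes of the rank zero elements of $K_0(\A)$, and define $N(\B)$ in the same way. The class of a point pairs nontrivially with every class of nonzero rank, so it lies in the span of neither subcategory. Hence these spaces have dimensions $m-1$ and $k-1$. For rank zero classes $\chi(b,a)=-c_1(b)\cdot c_1(a)$. Therefore
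$$N(\A)=N(\B)^\perp.$$
There are three possibilities: $N(\A)$ is negative definite, $N(\B)$ is negative definite, or neither is. The zero space counts as negative definite.

Choose bases of bundles $(E_1,\dots,E_m)$ of $\A$ and $(E_{m+1},\dots,E_n)$ of $\B$. Then $A_1,\dots,A_{m-1}$ is a basis of $N(\A)$, and $A_{m+1},\dots,A_{n-1}$ is a basis of $N(\B)$.

\begin{St}{2.2.2 Lemma.} Suppose $N(\B)$ is negative definite, and let $H$ be the orthogonal projection to $N(\A)$ of a class $H_0\in\Omega$. Then $H^2>0$, $H\cdot A_i=0$ for $m<i<n$, and $H\cdot A_i>0$ for the other $i$. The same holds with $\A$ and $\B$ interchanged.
\end{St}

\PR Write $H=H_0+\sum_{m<i<n}c_iA_i$. The inverse of a negative definite matrix with nonnegative off-diagonal entries has nonpositive entries. So $c_i\ge0$, and the inequalities follow from (3). Also $H^2\ge H_0^2>0$.

\begin{St}{2.2.3 Proposition.} If $N(\A)$ is negative definite, then $\A$ is contained in a subcategory generated by an ext-collection.
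\end{St}

\PR By 2.2.2 and 2.1.1, the subcategory $\A=\langle T\rangle$ is $H$-level for a nef $H$ with $H^2>0$. The $(-1)$-curves $e_1,\dots,e_l$ orthogonal to $H$ are disjoint by the Hodge index theorem. Let $\pi:X\to X'$ contract them. Then $X'$ is a del Pezzo surface and $H=\pi^*H'$ with $H'$ ample.

Apply 1.3.2 successively on all the $e_i$. After a twist of $\A$ by a line bundle, the resulting bundle is trivial on each $e_i$. It is therefore $\pi^*G$ for a rigid $H'$-semistable bundle $G$. Let $(S_1,\dots,S_p)$ be the ext-collection of factors of $G$. Then
$$(\OO_{e_1}(-1),\dots,\OO_{e_l}(-1),\pi^*S_1,\dots,\pi^*S_p)$$
is an ext-collection, and the subcategory it generates contains $T$.

\begin{St}{2.2.4 Proposition.} Suppose that neither space is negative definite, that $m\ge3$, and that $\B$ contains no sheaf $\OO_e(a)$. Then $\A$ is equivalent to the derived category of a weighted projective line.
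\end{St}

\PR By the Hodge index theorem both spaces are negative semidefinite and meet in a rational isotropic line. So $k\ge2$ and $\rho\ge3$. By (3) and the Perron--Frobenius theorem, this line is spanned by $f=\sum_{m<i<n}c_iA_i$ with all $c_i>0$. Then $f\cdot A_m$ and $f\cdot A_n$ are positive, and the other $f\cdot A_i$ vanish.

By 2.1.1, $f$ is nef, and the blocks are $\A$ and $\B=\langle T\rangle$. After rescaling, $f$ is the fibre of a conic bundle $q:X\to\PP^1$. Its singular fibres are $e_i+e_i'$ for $1\le i\le\rho-2$.

By 2.1.2, $T$ has a single degree on each $e_i$ and each $e'_i$. On a smooth fibre $T$ has integral slope, and it is rigid there because $\Ext^2(T,T(-f))=0$. So it has a single degree there as well. After a twist, $T$ is trivial on all components of all fibres, and is thus a pullback from $\PP^1$. Since $k\ge2$, we get $\B=\langle\OO,\OO(f)\rangle$.

Contract the $e_i$. Let $M$ be the pullback of a line bundle of fibre degree $-1$ from the resulting ruled surface. By \cite{Or}, the objects $\OO_{e_i}(-1)[-1]$, $M$, $M(f)$ form a basis of $\A$. They have morphisms only in degree zero. Their algebra consists of two arrows $M\to M(f)$ and one arrow $z_i$ into $M$ for each $i$. The relations are $\ell_iz_i=0$, where $\ell_i\in H^0(\OO(f))$ vanishes on $e_i$. This is the squid algebra, which is derived equivalent to the projective line with weight $2$ at the points $q(e_i)$.

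\section{Transitivity of the Braid Group Action.}

\subsection{The Main Theorem and First Reductions.}

\begin{St}{3.1.1 Theorem.} For two exceptional collections on a del Pezzo surface $X$ the following conditions are equivalent:
\begin{enumerate}
\item they are related by mutations and shifts;
\item they generate the same subcategory of $D^b(X)$;
\item their classes span the same subgroup of $K_0(X)$.
\end{enumerate}
\end{St}

\begin{St}{3.1.2 Corollary.} Let $\sigma$ be a full exceptional collection on $X$, and let $\Gamma$ be its stabilizer in the braid group ${\rm Br}_n$. Assign to a braid $b$ the subcategory generated by the first $m$ members of $b\sigma$. This gives a bijection from
$$({\rm Br}_m\times{\rm Br}_{n-m})\backslash{\rm Br}_n/\Gamma$$
to the set of exceptional subcategories of rank $m$. For $m=1$ it parametrizes the exceptional sheaves on $X$.
\end{St}

The main task is to show that the bases of an exceptional subcategory $\A$ form one orbit. We use induction on its rank $m$, for all $X$ at once. For $m\le2$, $\A$ is the derived category of a quiver by 1.1.1, and 1.1.3 applies. So let $m\ge3$ and put $\B={}^\perp\A$.

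If $\B$ contains a sheaf $\OO_e(a)$, then a twist of $\A$ is pulled back from the surface obtained by contracting $e$, and we pass to that surface. So we may assume that $\B$ contains no such sheaf. If $\B=0$, we use 1.1.1. If all objects of $\A$ have rank zero, then $\chi$ is symmetric on $\A$. The members of a basis are then mutually orthogonal, and the claim is clear.

By 2.2.3, 2.2.4 and 1.1.3, only the following case remains. We assume it until Section 3.4.

\begin{quote}\sl
The subcategory $\B$ is nonzero and contains no sheaf $\OO_e(a)$. The space $N(\B)$ is negative definite. Hence $V=N(\A)$ is nondegenerate of dimension $m-1\ge2$.
\end{quote}

An exceptional object $E\in\A$ belongs to a basis of $\A$. In any such basis $E$ can be moved to the first place, and the other members then form a basis of ${}^\perp E\cap\A$. By induction all bases containing $E$ lie in one orbit. We denote it by $o(E)$, and we must prove that $o$ is constant.

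\medskip
{\sc Definition.} An {\it intermediate} subcategory is an exceptional subcategory $\C$ with $\B\subsetneq\C\subsetneq\D$.

\begin{St}{3.1.3 Lemma.} For an intermediate $\C$, the function $o$ takes a single value $o(\C)$ on the exceptional objects of $\C^\perp$, of $\A\cap\C$ and of $\A\cap\C(K)$. If $\C\subset\C'$ are both intermediate, then $o(\C)=o(\C')$.
\end{St}

\PR By 1.1.2, the members of an exceptional pair in $\A$ have the same orbit, and both $\C^\perp$ and $\A\cap\C$ contain exceptional objects. Let $E\in\C^\perp$, $S\in\A\cap\C$ and $S'\in\A\cap\C(K)$ be exceptional. Then $(E,S)$ is an exceptional pair, and so is $(S',E)$ by Serre duality. The last claim follows from $\A\cap\C\subset\A\cap\C'$.

\begin{St}{3.1.4 Remark.} Let $H\in V$ be nonzero, and let $\C$ be an exceptional subcategory whose classes all satisfy one equation $H\cdot c_1=\mu r$. Then $\C$ does not contain $\A$, because $H$ is not orthogonal to $V$. In particular $\C\ne\D$. If moreover $0\ne\C\subset\A$, then $\langle\C,\B\rangle$ is intermediate.
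\end{St}

This remark shows that all the enlargements of $\B$ constructed below differ from $\D$.

\subsection{The Cone of the Orthogonal and Its Boundary.}

\begin{St}{3.2.1 Lemma.} Let $(E_i)$ and $(B_j)$ be bases of bundles of $\A$ and $\B$. There is a nonempty open subset of $V$ consisting of ample classes $H$ with the following properties. The $B_j$ are $H$-semistable of a common slope $\mu$, and their factors lie in $\B$. The $E_i$ are $H$-stable, with slopes in $(\mu-w_H,\mu)$.
\end{St}

\PR Take the projection of $\Omega$ to $V$. By 2.2.2 and 2.1.1, the blocks for such an $H$ are $\B$ and the single bundles $E_i$. Now apply 2.1.2 and 1.2.3.

\medskip
Apply the lemma once. It gives a rigid generator $T$ of $\B$. From now on $(B_1,\dots,B_k)$ is the ext-collection of the factors of $T$. It is a basis of $\B$, its members are stable for some ample class in $V$, and $T$ is an iterated extension of them.

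Let $Z\subset V$ consist of zero and the nef classes for which all $B_j$ are semistable. It is a closed convex cone with nonempty interior $Z^\circ$, and it contains no line. By convexity, every $H\in Z^\circ$ is ample and makes all $B_j$ stable. For $H\in V$ the $B_j$ have the same slope, and we put
$$x_H(S)=\mu_H(B_1)-\mu_H(S).$$

{\sc Definition.} A pair $(H,S)$ is {\it good} if $H\in Z^\circ$, $S\in\A$ is an $H$-stable exceptional bundle, and $0<x_H(S)<w_H$.

\medskip
By 2.2.1 and 3.2.1, every orbit of bases of $\A$ equals $o(S)$ for some good pair $(H,S)$.

Fix a nonzero boundary point $H_*$ of $Z$ that is either ample or orthogonal to a $(-1)$-curve $e$. Such a point exists unless $X=\PP^1\times\PP^1$ and $Z$ is the whole nef cone. In that case $k=1$, and $B_1$ is semistable for both rulings, so $c_1(B_1)=0$ after a twist. Then $1=\chi(B_1,B_1)=r^2-2rc_2$ gives $B_1=\OO$. The category $\A=\langle\OO(-1,-1),\OO(-1,0),\OO(0,-1)\rangle$ is that of a quiver, so 1.1.3 settles this case.

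We attach to $H_*$ an intermediate subcategory $\B_*$.

\begin{itemize}
\item If $H_*$ is ample, $\B_*$ is generated by the $H_*$-factors of $T$. By 1.2.1 some $B_j$ is not $H_*$-stable, so $\B_*\ne\B$ by 1.2.3.
\item If $H_*\cdot e=0$, write $T|_e=\OO_e(a-1)^\alpha\oplus\OO_e(a)^\beta$ with $\beta>0$, and put $\B_*=\langle\OO_e(a-1),T\rangle$. It is exceptional by 1.3.2, and it differs from $\B$ because it contains $\OO_e(a-1)$.
\end{itemize}

\begin{St}{3.2.2 Proposition.} Let $S\in\A$ be an $H_*$-semistable exceptional bundle with $0\le x_{H_*}(S)\le w_{H_*}$. Then $o(S)=o(\B_*)$.
\end{St}

\PR First suppose both inequalities are strict. If $H_*$ is ample or $\alpha>0$, then $S\in\B_*^\perp$ by 1.3.3, and 3.1.3 applies. If $\alpha=0$, then $\OO_e(a-1)\in\A$, and the degrees of $S$ on $e$ lie in $\{a-1,a\}$ by 1.3.3. So $\langle\OO_e(a-1),S\rangle$ is an exceptional subcategory of $\A$ by 1.3.2. Together with $\B$ it generates an intermediate subcategory containing $S$ and $\B_*$.

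Now suppose one of the inequalities is an equality. Let $S'$ be the one of $S$ and $S(-K)$ that has the same slope as $T$. We have $\Ext^\bullet(T,S)=\Ext^\bullet(S(-K),T)=0$. So 1.3.1 gives a rigid $H_*$-semistable generator $T'=T\oplus U$ of $\langle S',T\rangle$. Any intermediate $\C$ containing $T'$ satisfies $o(\C)=o(S)$ by 3.1.3. It remains to find one with $o(\C)=o(\B_*)$.

If $H_*$ is ample, let $\C$ be generated by the factors of $T'$. If $H_*\cdot e=0$ and the degrees of $T'$ on $e$ lie in $\{a-1,a\}$, let $\C=\langle\OO_e(a-1),T'\rangle$. In both cases $\C\supset\B_*$.

Otherwise the degrees of $T'$ are $a$ and $a+1$, and $\alpha=0$. Take $\C=\langle\OO_e(a),T'\rangle$. The sheaf $\OO_e(a-1)$ lies in $\A\cap\B_*$ and in $\A\cap\C(K)$, so $o(\C)=o(\B_*)$.

\subsection{Passage to the Boundary.}

Fix $H_0\in Z^\circ$ and put $H_t=(1-t)H_0+tH_*$. Then $H_t\in Z^\circ$ for $0\le t<1$. We write $x_t$ and $w_t$ for $x_{H_t}$ and $w_{H_t}$, and put $\delta_t(E)=r(E)x_t(E)$. The function $\delta_t$ is additive in $E$, affine in $t$, and zero on the $B_j$. The {\it excess} of a bundle $S$ is
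$$\epsilon(S)=\max\{0,\ -\delta_1(S),\ \delta_1(S)-r(S)w_1\}.$$
It equals $r(S)$ times the distance from $x_1(S)$ to the interval $[0,w_1]$.

\begin{St}{3.3.1 Lemma.} Let $t<\tau<1$, and let the exceptional bundle $S$ be $H_t$-stable and $H_\tau$-semistable. Arrange the values of $x_1$ on the $H_\tau$-factors of $S$ in increasing order. Then successive values differ by at most $w_1$.
\end{St}

\PR Otherwise the factors fall into two nonempty groups such that $x_1(Q)-x_1(U)>w_1$ for all $Q$ in the first group and $U$ in the second. The factors form an ext-collection, so 1.2.4 gives $\Ext^1(Q,U)=0$ for all such $Q$ and $U$.

We can therefore rearrange the iterated extension $S$. It has a subbundle $S'$ built from the first group, with quotient built from the second. The affine function $x_s(S')-x_s(S)$ is zero at $s=\tau$ and positive at $s=1$. It is thus negative at $s=t$, which contradicts $H_t$-stability.

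\begin{St}{3.3.2 Proposition.} If $(H_0,S)$ is good, then $o(S)=o(\B_*)$.
\end{St}

\PR Consider any good pair $(H_t,S)$. If $(H_s,S)$ is good for all $s\in[t,1)$, then 3.2.2 applies to $S$. Otherwise, by 1.2.1, there is a first $\tau\in(t,1)$ at which the pair is not good. The bundle $S$ is $H_\tau$-semistable, and $0\le x_\tau(S)\le w_\tau$. We construct a good pair $(H_s,S')$ with $s\ge\tau$ and $o(S')=o(S)$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $\epsilon(S')\le\epsilon(S)$ and $r(S')<r(S)$;
\item[(ii)] $\epsilon(S)>0$ and $\epsilon(S')\le\max\{0,\epsilon(S)-w_1\}$.
\end{enumerate}
Since $w_1>0$, only finitely many steps of type (ii) can occur. Between them the rank decreases. So the construction ends with a bundle to which 3.2.2 applies. Below, factors are taken with respect to $H_\tau$.

\medskip
{\sl Case 1: $0<x_\tau(S)<w_\tau$.} Then $S$ is not $H_\tau$-stable. Its factors have smaller rank and lie in $\A$ by 1.3.3. Together with $\B$ they generate an intermediate subcategory containing $S$, so they all have the orbit $o(S)$.

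The number $x_1(S)$ is a weighted mean of the values of $x_1$ on the factors. It lies in the interval
$$[\,\min\{x_1(S),0\},\ \max\{x_1(S),w_1\}\,],$$
whose length is at least $w_1$. By 3.3.1 some factor $S'$ has $x_1(S')$ in this interval. The pair $(H_\tau,S')$ is good and satisfies (i).

\medskip
{\sl Case 2: $x_\tau(S)=0$.} Since $\delta_t(S)>0$, we have $\delta_1(S)<0$, and $\epsilon(S)=-\delta_1(S)$. There is a factor $Q$ of $S$ with
\begin{equation}
\delta_1(Q)\ne0,\qquad \delta_1(S)\le\delta_1(Q)\le r(Q)w_1. \tag{4}
\end{equation}
Indeed, some factor has $x_1<0$. If none has $x_1>0$, any such factor will do. Otherwise take one with the least positive value of $x_1$ and use 3.3.1.

By 1.3.1 and 1.2.2, the $B_j$ and the factors of $S$ together form an ext-collection. It generates an intermediate subcategory $\C$ with $o(\C)=o(S)$. By (4), $Q$ is none of the $B_j$. Put $\B'=\langle Q,\B\rangle\subset\C$, and let $M^-$ and $M^+$ be the exceptional objects generating $\B^\perp\cap\B'$ and ${}^\perp\B\cap\B'$.

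Both are iterated extensions of $Q$ and the $B_j$, so they are $H_\tau$-semistable bundles. Each contains $Q$ exactly once, since its class and the $[B_j]$ form a basis of $K_0(\B')$. Hence $\delta_s(M^\pm)=\delta_s(Q)$. This function vanishes at $\tau$ and has the sign of $\delta_1(Q)$ for $s>\tau$.

By 1.2.1, stability of $M^\pm$ for $s$ slightly greater than $\tau$ need only be tested on proper saturated subsheaves $M'$ with $x_\tau(M')=0$. The factors of such an $M'$ and of the quotient by it together make up the factors of $M^\pm$.

Suppose $\delta_1(Q)>0$, and let $M'\subset M^-$ be such a subsheaf. It contains a saturated stable subsheaf of the same slope, which is locally free and is therefore one of the factors. This factor is $Q$, because $\Hom(B_j,M^-)=0$. So $\delta_s(M')=\delta_s(M^-)>0$, and the smaller rank gives $x_s(M')>x_s(M^-)$. Thus $(H_s,M^-)$ is good for $s$ slightly greater than $\tau$. We take $S'=M^-\in\A\cap\C$. By (4), $\epsilon(S')=0$.

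Suppose $\delta_1(Q)<0$, and let $M'\subset M^+$ be such a subsheaf. The quotient $M^+/M'$ has a nonzero map to one of its own factors. This factor is $Q$, because $\Hom(M^+,B_j)=0$. So all factors of $M'$ are among the $B_j$, and $x_s(M')=0>x_s(M^+)$. Thus $M^+$ is $H_s$-stable for $s$ slightly greater than $\tau$. We take $S'=M^+(K)\in\A\cap\C(K)$. Then $x_s(S')=x_s(M^+)+w_s$, so $(H_s,S')$ is good. By (4),
$$\delta_1(S)+w_1\le\delta_1(S')=\delta_1(Q)+r(S')w_1<r(S')w_1.$$

In both cases (ii) holds, and $o(S')=o(\C)=o(S)$ by 3.1.3.

\medskip
{\sl Case 3: $x_\tau(S)=w_\tau$.} The functor $E\mapsto E^*(K)$, with the derived dual, is an anti-equivalence from $\A$ to $(\B^*)^\perp$. It takes bases to bases in reverse order, and orbits to orbits. Replacing the $B_j$ by their duals preserves $Z$. The functor preserves stability and the excess, and it changes $x_s$ into $w_s-x_s$. So this case reduces to Case 2. This completes the proof.

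\subsection{Proof of the Main Theorem.}

Every orbit of bases of $\A$ is $o(S)$ for a good pair, and so equals $o(\B_*)$ by 3.3.2. This finishes the induction and shows that condition 2 of Theorem 3.1.1 implies condition 1. Clearly condition 1 implies condition 3.

Suppose that exceptional collections of sheaves $(E_1,\dots,E_m)$ and $(F_1,\dots,F_m)$ span the same subgroup. Let $(G_1,\dots,G_k)$ be a basis of ${}^\perp\langle E_1,\dots,E_m\rangle$. The classes of $F_1,\dots,F_m,G_1,\dots,G_k$ form a basis of $K_0(X)$ in which $\chi$ is upper unitriangular. Since $n\le12$, any two such bases are related by mutations and changes of sign \cite[Theorem 1.2]{Kr}. So this basis comes, up to signs, from a full exceptional collection.

An exceptional sheaf is determined by its class up to sign. This is clear for $\OO_e(a)$. Two exceptional bundles of the same class have $\chi=1$ and $\Ext^2=0$, so there is a nonzero map between them, and it is an isomorphism by stability.

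Hence $(F_1,\dots,F_m,G_1,\dots,G_k)$ is itself a full exceptional collection. Both $(E_i)$ and $(F_i)$ therefore generate $\langle G_1,\dots,G_k\rangle^\perp$. Thus condition 3 implies condition 2, and Theorem 3.1.1 is proved.

The map of Corollary 3.1.2 is surjective by 1.1.1. It is injective by the theorem, applied to a subcategory and to its left orthogonal.

\end{document}
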